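# A maximum principle proof that the monopolist's tame free boundary is smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of McCann, O'Brien and Rankin on the tame free boundary in the planar Rochet–Choné problem. One application of the maximum principle shows that the length of the bunching rays is a Lipschitz function. This reduces the problem to the classical obstacle problem with Lipschitz right-hand side and no singular points. The conclusion is stronger than those previously known: the tame free boundary is $C^\infty$ at every point.

## 1. Introduction

Let $u$ maximize the Rochet–Choné [RC] profit
$$\int_X\Big(x\cdot\nabla u-u-\tfrac12|\nabla u|^2\Big)\,dx$$
among nonnegative convex functions on $X\subset\mathbf R^2$. The *leaf* of $x$ is $\tilde x=\{z\in\overline X:\nabla u(z)=\nabla u(x)\}$, and one-dimensional leaves are called *rays*. Let $\Omega_i$ be the union of the leaves of dimension $2-i$.

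Let $\Omega_1^+$ be the union of the rays that meet $\partial X$ in exactly one point $x_0$, at which $\partial X$ is smooth and $(\nabla u(x_0)-x_0)\cdot\mathbf n>0$. Here $\mathbf n$ is the outer normal. Put $X_1^+=X\cap\Omega_1^+$. Our hypotheses are those of [MOR]:

- **(a)** $X$ is open, bounded and convex;
- **(b)** $\partial X$ is smooth except at finitely many points;
- **(c)** $u\in C^1(\overline X)$ and $u\in C^{1,1}_{\rm loc}(\Omega_1^+)$.

The *tame free boundary* is $\mathcal T=X_1^+\cap\partial\Omega_2$. Let $\mathcal R$ be the set of points of $\mathcal T$ where $\Omega_2$ has density $1/2$, and let $\mathcal S=\mathcal T\setminus\mathcal R$.

**Theorem A** (McCann–O'Brien–Rankin [MOR, Theorem 1.1]). *Assume (a)–(c). Then $u\in C^2(X_1^+)$, the set $\mathcal T$ is relatively open in $\partial\Omega_2$, and:*

1. *$\mathcal S$ is a discrete subset of $\mathcal T$;*
2. *$\dim_{\mathcal H}\mathcal T\le1$;*
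3. *for every $\alpha\in(0,1)$, each component of $\mathcal R$ is locally $\alpha$-bi-Hölder equivalent to an open interval;*
4. *if $\Delta u$ is Dini continuous on $X_1^+$, then each component of $\mathcal R$ is locally $C^1$, and $\mathcal T$ is smooth outside a closed subset with empty relative interior.*

Regularity on $X_1^+$ refers to the restriction of $u$ to that set, since $D^2u$ jumps across $\mathcal T$.

### Previous results and proofs

McCann, Rankin and Zhang [MRZ] derived the Euler–Lagrange equations on the rays and reduced the study of $\mathcal T$ to an obstacle problem. They proved that the ray length is continuous and that $\dim_{\mathcal H}\mathcal T<2$. They also showed by bootstrapping that $\mathcal T$ is smooth *if* the ray length is Lipschitz. They left this Lipschitz bound as an open problem [MRZ, Theorem 1.3 and the sentence after it].

Without that bound, the right-hand side of the obstacle problem is only known to be continuous. The proof in [MOR] therefore uses the theory of Blank and Blank–Hao for rough obstacles: the density alternative, measure stability, uniform density decay, vanishing Reifenberg flatness and the Dini theorem. It combines these with two blow-up arguments, Reifenberg's theorem and the bootstrap.

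Chen, Figalli and Zhang [CFZ, Theorem 1.4] independently proved that $\mathcal S=\emptyset$ and that $\mathcal T$ is a $C^1$ curve, assuming $\partial X\in C^{1,1}$ and $u\in C^{1,1}(\overline X)$. They use an iteration scheme for uniqueness of blow-ups and a rigidity theorem that excludes cusps. Together with an argument of [MOR] and the bootstrap, this gives the best previous result: $\mathcal T$ is $C^1$, and is $C^\infty$ outside a closed nowhere dense set.

### What is new

We prove the missing Lipschitz bound directly (Proposition 2). The proof uses convexity along rays and the weak maximum principle, and does not assume that the ray length is continuous. It replaces everything that the earlier proofs place between the reduction to an obstacle problem and the bootstrap. It also gives a stronger theorem.

**Theorem B.** *Assume (a)–(c). Then $u|_{X_1^+}$ is locally the restriction of a $C^\infty$ function. Every point of $\mathcal T$ has a neighbourhood in which $\partial\Omega_2$ coincides with $\mathcal T$ and is an embedded $C^\infty$ arc. This arc is transversal to the rays, and has $\Omega_2$ on one side and $X_1^+$ on the other.*

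Theorem B contains all of Theorem A. The $C^2$ and openness assertions are immediate. The density of $\Omega_2$ is $1/2$ along each arc, so $\mathcal S=\emptyset$, which gives (1). Smooth arcs are locally bi-Lipschitz to intervals, and countably many of them cover $\mathcal T$, which gives (2) and (3). Finally, (4) holds with no Dini hypothesis and no exceptional set.

The new argument is in Section 4. Sections 3 and 5 reprove the reduction and the bootstrap of [MRZ] in the form we need. No result of [MOR] or [CFZ] is used.

## 2. Results that we quote

The first two statements are also the starting point of the earlier proofs.

**(I) Structure of the solution** ([MRZ, Theorem 1.1]; the $C^{1,1}$ bound is due to Caffarelli and Lions, see [MRZ2]). We have $u\in C^{1,1}_{\rm loc}(X)$. The set $\Omega_0$ is closed, and every ray meets $\partial X$. The set $X\cap\Omega_2$ is open, and $\Delta u=3$ there.

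**(II) Euler–Lagrange equations** ([MRZ, §6], in particular Lemmas 6.1, 6.3, 6.5 and Remark 6.4). Let $x_0\in\Omega_1^+\cap\partial X$. There are an open interval $I\ni0$ and an arclength parametrization $\gamma:I\to\Omega_1^+\cap\partial X$ of a boundary arc, with $\gamma(0)=x_0$, such that the leaf of $\gamma(t)$ is
$$\{\Psi(r,t):0\le r\le R(t)\},\qquad \Psi(r,t):=\gamma(t)+r\xi(t).$$
The unit vector $\xi$ is Lipschitz, and $R\ge r_0$ for a constant $r_0>0$. Let $\zeta$ be $\xi$ rotated by $\pi/2$, and set
$$y=\nabla u(\gamma),\qquad h=(y-\gamma)\cdot\mathbf n,\qquad \beta=\dot\gamma\cdot\zeta,\qquad \omega=2h/R^2 .$$
Then $h>0$, the orientation of $\gamma$ is such that $\beta>0$, and almost everywhere
$$\dot\xi=\omega\zeta,\qquad 3-\Delta u(\Psi(r,t))=\frac{3r-2R}{r+\beta/\omega}\quad\text{for }0<r<R(t).\tag{2.1}$$

These equations say that the first variation of the profit has zero mass and zero first moment on almost every ray. They assert no continuity of $R$.

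**(III) The classical obstacle problem.** Let $v\ge0$ be $C^{1,1}$ on an open subset of $\mathbf R^2$, with $\Delta v=f$ in $\{v>0\}$. Let $\Gamma$ be the boundary of $\{v>0\}$ in that open set. Suppose that $f$ is positive and Lipschitz in a neighbourhood of $\Gamma$, and that $\{v=0\}$ has positive lower density at every point of $\Gamma$.

- (Caffarelli [C1]) $\Gamma$ is locally a $C^1$ curve, and $v$ is $C^2$ up to $\Gamma$ from $\{v>0\}$.
- (Kinderlehrer–Nirenberg [KN]) Let $0<\alpha<1$. If in addition $f\in C^1$, then $\Gamma\in C^{1,\alpha}$. If $f\in C^{j,\alpha}$ with $j\ge1$, then $\Gamma\in C^{j+1,\alpha}$.

The difficulty in Theorem A is that neither the Lipschitz hypothesis nor the density hypothesis of (III) is known in advance. Proposition 2 supplies both.

## 3. The obstacle problem near a ray

Fix $x_0\in\Omega_1^+\cap\partial X$ and use the notation of (II), shrinking $I$ when necessary. Since $y(t)=\nabla u(\Psi(r_0,t))$ and $\Psi(r_0,0)\in X$, the function $y$ is Lipschitz by (I). Hence $k:=\beta/(2h)$ is positive and Lipschitz.

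**Coordinates.** The map $\Psi$ is Lipschitz on $P=(0,1+\operatorname{diam}X)\times I$, and
$$\big(\Psi(r',t')-\Psi(r,t)\big)\cdot\zeta(t)=\int_t^{t'}\big(\dot\gamma(s)+r'\omega(s)\zeta(s)\big)\cdot\zeta(t)\,ds .$$
If $I$ is short, the integrand is at least $\beta(0)/2$. So $|\Psi(r',t')-\Psi(r,t)|$ controls $|t'-t|$, and therefore also $|r'-r|$. Thus $\Psi$ is bi-Lipschitz on $P$, and $\Psi(P)$ is open by invariance of domain. Write $(r_x,t_x)=\Psi^{-1}(x)$. Inverting $D\Psi$ gives $\nabla t_x=\zeta/(\beta+r\omega)$ almost everywhere.

On $\{0<r<r_0\}$ we have $\nabla u=y(t)$, so $D^2u=\dot y\otimes\zeta/(\beta+r\omega)$ almost everywhere. Symmetry of $D^2u$ forces $\dot y$ to be parallel to $\zeta$. Taking the trace and using (2.1), we obtain
$$\dot\xi=\omega\zeta,\qquad \dot y=(3\beta+2\omega R)\,\zeta\qquad\text{a.e. on }I.\tag{3.1}$$

**The obstacle.** Following [MRZ], extend $u$ affinely along the rays. For $x\in X\cap\Psi(P)$, set
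$$u_1(x)=u(\gamma(t_x))+y(t_x)\cdot(x-\gamma(t_x)),\qquad v=u-u_1 .$$

**Lemma 1.** *There is an open set $N$, with $\tilde x_0\cap X\subset N\subset X\cap\Psi(P)$, on which the following hold.*

1. *The function $v$ is nonnegative and convex in $r$, and $v(x)>0$ if and only if $r_x>R(t_x)$.*
2. *$\{v>0\}=N\cap\Omega_2$ and $\{v=0\}=N\cap X_1^+$.*
3. *$\nabla u_1(x)=y(t_x)$, $v\in C^{1,1}_{\rm loc}(N)$, and almost everywhere*
$$\Delta v=F(r,t,R(t))\,1_{\{v>0\}},\qquad F(r,t,z):=\frac{3r-2z}{r+k(t)z^2}.\tag{3.2}$$

*Proof.* (1) For fixed $t$, the formula for $u_1$ is the supporting affine function of $u$ at $\gamma(t)$. In $X$, this function touches $u$ exactly on the leaf of $\gamma(t)$.

(2) By (1), the zeros of $v$ lie in $X_1^+$. It remains to show that $v$ vanishes off $\Omega_2$ near each $x\in\tilde x_0\cap X$. Let $x_j\to x$ with $x_j\notin\Omega_2$. By (I), for large $j$ the point $x_j$ lies on a ray, and this ray contains some $z_j\in\partial X$. Since $\nabla u$ is continuous on $\overline X$, every limit point of $(z_j)$ lies in $\tilde x_0\cap\partial X=\{x_0\}$. So for large $j$ we have $z_j\in\gamma(I)$, and hence $v(x_j)=0$.

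(3) The $t$-derivative of $u(\gamma(t))+y(t)\cdot(x-\gamma(t))$ is $\dot y\cdot(x-\gamma)$. At $t=t_x$ this equals $r_x\,\dot y\cdot\xi=0$. Hence $\nabla u_1=y(t_x)$, which is Lipschitz. By (3.1),
$$\Delta u_1=\frac{3\beta+2\omega R}{\beta+r\omega}=3-F(r,t,R(t)).$$
Finally, $\Delta u=3$ on $\{v>0\}$ by (2), and $D^2v=0$ almost everywhere on $\{v=0\}$. ∎

## 4. The ray length is Lipschitz

Suppose that a translation $\tau$, almost parallel to the rays, takes a point where $v>0$ to a point where $v=0$. We will contradict this by comparing $v(\cdot+\tau)$ with a multiple of $v$.

The comparison is a finite-difference form of the directional monotonicity argument of Alt and Caffarelli ([A], [C2]; see [PSU, Chapter 4]). Convexity along rays replaces the usual closeness to a blow-up. To handle the dependence of (3.2) on the unknown $R$, we choose an almost extremal pair of points, as in the method of doubling variables [IL].

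**Proposition 2.** *$R$ is Lipschitz in a neighbourhood of $0$.*

*Proof.* Let
$$r_*=\lim_{\delta\downarrow0}\ \inf_{|t|<\delta}R(t)\in[r_0,R(0)],\qquad x_*=\Psi(r_*,0)\in N.$$
Near $(r_*,0,r_*)$, the function $F$ is Lipschitz and bounded below by some $c_0>0$.

Fix a closed ball $K\subset N$ centred at $x_*$. Then $\sqrt v$ is Lipschitz on $K$. Indeed, for a fixed small $\eta>0$ and all $x\in K$,
$$0\le v\big(x-\eta\nabla v(x)\big)\le v(x)-\tfrac\eta2|\nabla v(x)|^2 .$$

Below, the positive constants $c,C,M$ depend only on $c_0$ and on the Lipschitz constants of $F$, $\sqrt v$, $\xi$, $\Psi$ and $\Psi^{-1}$. In particular, they do not depend on the parameters $\varepsilon,\delta$ that we now introduce.

Let $\varepsilon>0$ be small. Choose $\delta\in(0,\varepsilon]$ such that $R>r_*-\varepsilon$ on $(-\delta,\delta)$, and set
$$Q=\{x:|t_x|<\delta,\ |r_x-r_*|<\varepsilon\},\qquad d(x)=\min\{\delta-|t_x|,\ r_*+\varepsilon-r_x\}.$$
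The weight $d$ is $C$-Lipschitz, positive on $Q$, and nonincreasing in $r$. All points used below lie within $C\varepsilon$ of $x_*$, hence in $K$.

**Claim.** *If $\varepsilon$ is small enough, then*
$$d(q)\,(r_q-r_p)-|t_q-t_p|\le0\qquad\text{for all }p,q\in Q\text{ with }v(p)>0=v(q).\tag{4.1}$$

Suppose instead that the supremum $m$ of the left side over these pairs is positive. It is finite, so we can choose a pair $p,q$ at which the left side exceeds $m/2$. Put
$$\ell=r_q-r_p,\qquad \rho=d(q),\qquad \tau=q-p.$$
Then
$$0<\ell<2\varepsilon,\qquad 0<\rho\le\varepsilon,\qquad |t_q-t_p|<\rho\ell,\qquad m<2\rho\ell .$$
In particular, $d(p)\ge\rho-\rho\ell\ge\frac34\rho$. So for a small constant $c\le1$, the ball $B=B_{c\rho}(p)$ satisfies
$$d\ge\rho/2\quad\text{on }\overline B\cup(\overline B+\tau).$$
At any point $x$ of this union with $v(x)>0$, it follows that
$$|t_x|<\delta,\qquad r_*-\varepsilon<R(t_x)<r_x<r_*+\varepsilon.\tag{4.2}$$

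For $x\in\overline B$, let $x^+=\Psi(r_x+\ell,t_x)$. Since
$$x+\tau-x^+=\big[\Psi(r_q,t_q)-\Psi(r_q,t_p)\big]+\ell\,\big[\xi(t_p)-\xi(t_x)\big],$$
we have
$$|x+\tau-x^+|\le C\rho\ell.\tag{4.3}$$
We now study
$$w(x)=v(x+\tau)-(1+M\ell)\,v(x)\qquad\text{on }D=B\cap\{v>0\}.$$

*Step 1: for a suitable constant $M$, we have $\Delta w\le-4\ell$ almost everywhere in $D$.*

Let $x\in D$ and $x'=x+\tau$. By (4.3),
$$|t_{x'}-t_x|\le C\rho\ell,\qquad |r_{x'}-r_x|\le C\ell.$$
Suppose that $v(x')>0$. By (4.2), the points $q'=\Psi(R(t_x),t_x)$ and $p'=\Psi(r,t_{x'})$, with $r$ slightly larger than $R(t_{x'})$, are admissible in the definition of $m$. Moreover $d(q')\ge d(x)\ge\rho/2$. Letting $r\downarrow R(t_{x'})$ gives
$$R(t_x)-R(t_{x'})\le\frac2\rho\big(m+|t_x-t_{x'}|\big)\le C\ell .$$
The same bound holds with $x$ and $x'$ interchanged.

Since $F$ is Lipschitz, (3.2) now gives
$$\Delta v(x+\tau)\le\Delta v(x)+C\ell$$
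for almost every $x\in D$ with $v(x+\tau)>0$. This also holds almost everywhere on the rest of $D$, where the left side vanishes. As $\Delta v\ge c_0$ in $D$, we obtain $\Delta w\le(C-Mc_0)\ell$. Fix $M=(C+4)/c_0$.

*Step 2: if $\varepsilon\le1/(4M)$, then $w\ge-C\varepsilon\rho^2\ell$ on $\overline B\cap\{v>0\}$.*

Let $x$ lie in this set, and put $a=\sqrt{v(x^+)}$. The convex function $r\mapsto v(\Psi(r,t_x))$ vanishes at $R(t_x)$, and $0<r_x-R(t_x)<2\varepsilon$ by (4.2). Therefore
$$a^2\ge\Big(1+\frac{\ell}{2\varepsilon}\Big)v(x).$$
Since $M\le1/(4\varepsilon)$ and $\ell<2\varepsilon$, this gives
$$(1+M\ell)\,v(x)\le\frac{1+\ell/(4\varepsilon)}{1+\ell/(2\varepsilon)}\,a^2\le\Big(1-\frac{\ell}{8\varepsilon}\Big)a^2 .$$
On the other hand, $|\sqrt{v(x+\tau)}-a|\le C\rho\ell$ by (4.3), so $v(x+\tau)\ge a^2-2C\rho\ell a$. Subtracting and minimizing over $a$, we find
$$w(x)\ge\ell\Big(\frac{a^2}{8\varepsilon}-2C\rho a\Big)\ge-8C^2\varepsilon\rho^2\ell .$$

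*Step 3: the maximum principle.*

By Step 1, the $C^{1,1}$ function $W=w+\ell|x-p|^2$ is superharmonic in $D$. At points of $\partial D$ where $v=0$, we have $W\ge v(x+\tau)\ge0$. The other points of $\partial D$ lie on $\partial B$. There Step 2 gives
$$W\ge(c^2-C\varepsilon)\rho^2\ell\ge0,$$
provided $\varepsilon$ is small. Hence $W\ge0$ in $D$. But $p\in D$, and
$$W(p)=v(q)-(1+M\ell)\,v(p)<0 .$$
This contradiction proves the Claim.

To finish, let $\bar R=\min\{R,\ r_*+\varepsilon/2\}$. Suppose that $|s|,|t|\le\delta/2$ and $\bar R(s)<\bar R(t)$, so that $\bar R(s)=R(s)$. Apply (4.1) to $q=\Psi(\bar R(t),t)$ and $p=\Psi(r,s)$, and let $r\downarrow R(s)$. Since $d(q)\ge\delta/2$, we get
$$\bar R(t)-\bar R(s)\le\frac2\delta\,|t-s| .$$
Thus $\bar R$ is Lipschitz near $0$. By the definition of $r_*$, it follows that $\bar R(0)=r_*$. Hence $R=\bar R$ near $0$. ∎

## 5. Proof of Theorem B

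Shrink $I$, and $N$ with it, so that $R$ is Lipschitz on $I$ and the arc
$$\Gamma=\{\Psi(R(t),t):t\in I\}$$
lies in $N$. By Lemma 1, within $N$ we have
$$\Omega_2=\{r>R(t)\},\qquad X_1^+=\{r\le R(t)\},\qquad \partial\Omega_2=\mathcal T=\Gamma.\tag{5.1}$$

The function $f(x)=F(r_x,t_x,R(t_x))$ is Lipschitz and positive near $\Gamma$. The set $\{v=0\}$ is locally a bi-Lipschitz image of a Lipschitz subgraph, so it has positive lower density at every point of $\Gamma$. Thus (III) applies, and $\Gamma$ is $C^1$. The right sides of (3.1) are now continuous, so $\xi$ and $y$ are $C^1$ too.

Suppose that $\Gamma$, $\xi$ and $y$ are of class $\mathcal C$, where $\mathcal C$ is $C^1$ or $C^{j,1/2}$ with $j\ge1$. Then $\Psi$ is a diffeomorphism of class $\mathcal C$, since its Jacobian is $\beta+r\omega>0$. So $\Psi^{-1}(\Gamma)$ is a curve of class $\mathcal C$. This curve is the graph of the Lipschitz function $R$, so its tangent is never parallel to the $r$-axis. Hence $\Gamma$ is transversal to the rays, and $R\in\mathcal C$ by the implicit function theorem.

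Since $h,\beta,k$ are smooth functions of $(t,\xi,y)$, we obtain $f\in\mathcal C$. By (3.1), we also obtain $\dot\xi,\dot y\in\mathcal C$. Together with (III), this moves $\Gamma,\xi,y$ to the next class in the list
$$C^1,\quad C^{1,1/2},\quad C^{2,1/2},\quad C^{3,1/2},\ \dots$$

By induction, $\Gamma$, $\xi$, $y$ and $R$ are $C^\infty$. So is $u_1$, because $\nabla u_1=y(t_x)$, and $u=u_1$ on $N\cap X_1^+$. As $x_0$ varies over $\Omega_1^+\cap\partial X$, the open sets $N$ cover $X_1^+$. In view of (5.1), this proves Theorem B, and with it Theorem A. ∎
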